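\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remarks}

\newcommand{\fwex}{\mathsf{fwex}}
\newcommand{\cro}{\mathsf{cro}}
\newcommand{\nega}{\mathsf{neg}}
\newcommand{\wex}{\mathsf{wex}}
\newcommand{\cs}{\mathsf{cs}}
\newcommand{\pat}{\mathsf{pat}}
\newcommand{\bca}{\mathsf{2\textnormal{-}31}}
\newcommand{\Sn}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}

\title[Signed countings by insertion]{Signed countings of types B and D permutations\\ by insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eu, Fu, Hsu and Liao expressed the signed countings of permutations and derangements of types B and D, refined by crossings and negative entries, through the $t,q$-Euler numbers $Q_n(t,q)$ and $R_n(t,q)$. Their proof uses continued fractions, weighted Motzkin paths and sign-reversing involutions. We give a short proof from the definitions. Inserting $1$ or $-1$ among the negative entries of a signed permutation yields a recurrence of Corteel, Josuat-Verg\`es and Kim, together with its version for derangements. At the relevant values of a parameter, these become the recurrences that define $R_n(t,q)$ and $Q_n(t,q)$.

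We also give a short proof of the second result of Eu et al., which identifies these polynomials as enumerators of snakes.
\end{abstract}

\maketitle

\section{Introduction}

The Euler number $E_n$ is the coefficient of $x^n/n!$ in $\tan x+\sec x$. Up to sign, it is what remains when the permutations of odd length $n$, or the derangements of even length $n$, are counted with a sign given by the parity of their number of excedances \cite{FS,Roselle}. Eu, Fu, Hsu and Liao \cite{EFHL} extended these facts, with two extra parameters, to types B and D. They also interpreted the resulting polynomials in terms of Arnol'd's snakes \cite{Arnold}.

This paper gives simpler proofs of all three of their main theorems. No result from the literature is assumed in the proofs.

\subsection{Backgrounds}
Let $B_n$ be the set of \emph{signed permutations} of size $n$, that is, words $\sigma=\sigma_1\cdots\sigma_n$ of integers whose absolute values form a permutation of $\{1,\dots,n\}$. Put
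\[
\nega(\sigma)=\#\{i:\sigma_i<0\},\qquad \wex(\sigma)=\#\{i:\sigma_i\ge i\},\qquad \fwex(\sigma)=2\wex(\sigma)+\nega(\sigma).
\]
Let $D_n$ consist of the $\sigma\in B_n$ with $\nega(\sigma)$ even. Let $B_n^*$ and $D_n^*$ consist of the members of $B_n$ and $D_n$ that have no \emph{fixed point} $\sigma_i=i$. Following \cite{CJW}, we write $\cro_B(\sigma)$ for the number of \emph{crossings} of $\sigma$. These are the pairs $(i,j)\in\{1,\dots,n\}^2$ such that
\begin{equation}\label{eqn:crossing}
i<j\le\sigma_i<\sigma_j,\quad\text{or}\quad -i<j\le-\sigma_i<\sigma_j,\quad\text{or}\quad i>j>\sigma_i>\sigma_j.
\end{equation}
For ordinary permutations and derangements, Josuat-Verg\`es \cite{JV1} showed that the signed countings refined by crossings give the $q$-tangent and $q$-secant numbers of \cite{HRZ}. His identities are the case $t=0$ of Theorems \ref{thm:all} and \ref{thm:der} below.

\subsection{Main results}
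Let $[k]_q=1+q+\dots+q^{k-1}$, with $[0]_q=0$. Define linear operators on polynomials in $t$ by $Dt^k=[k]_qt^{k-1}$ and $Ut^k=t^{k+1}$. They satisfy $DU=1+qUD$. The $t,q$-Euler numbers of Josuat-Verg\`es \cite{JV2} are
\begin{equation}\label{eqn:QR}
Q_n(t,q)=(D+UDU)^n1,\qquad R_n(t,q)=(D+DUU)^n1.
\end{equation}
The signed countings are as follows \cite[Theorems 1.3 and 1.4]{EFHL}.

\begin{thm}\label{thm:all}
Let $n\ge1$. Then
\begin{align*}
\sum_{\sigma\in B_n}(-1)^{\lfloor\fwex(\sigma)/2\rfloor}t^{\nega(\sigma)}q^{\cro_B(\sigma)}
&=\Big[(-1)^{\lfloor(n+1)/2\rfloor}+(-1)^{\lfloor n/2\rfloor}t\Big]R_{n-1}(t,q),\\
\sum_{\sigma\in D_n}(-1)^{\lfloor\fwex(\sigma)/2\rfloor}t^{\nega(\sigma)}q^{\cro_B(\sigma)}
&=\begin{cases}(-1)^{n/2}\,t\,R_{n-1}(t,q)&\text{for even $n$,}\\ (-1)^{(n+1)/2}R_{n-1}(t,q)&\text{for odd $n$.}\end{cases}
\end{align*}
\end{thm}

\begin{thm}\label{thm:der}
Let $n\ge1$. Then
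\begin{align*}
\sum_{\sigma\in B^*_n}(-1/q)^{\lfloor\fwex(\sigma)/2\rfloor}t^{\nega(\sigma)}q^{\cro_B(\sigma)}
&=(-1/q)^{\lfloor n/2\rfloor}Q_n(t,q),\\
\sum_{\sigma\in D^*_n}(-1/q)^{\lfloor\fwex(\sigma)/2\rfloor}t^{\nega(\sigma)}q^{\cro_B(\sigma)}
&=\begin{cases}(-1/q)^{n/2}Q_n(t,q)&\text{for even $n$,}\\ 0&\text{for odd $n$.}\end{cases}
\end{align*}
\end{thm}

The proof in \cite{EFHL}, also presented in \cite{Liao}, starts from the encoding of signed permutations by weighted Motzkin paths in \cite{CJK}. It restructures these paths and constructs two sign-reversing involutions. It then identifies the surviving paths by means of Flajolet's theorem \cite{Flaj} and the continued fractions for $Q_n$ and $R_n$ in \cite{JV2}. We replace all of this by one insertion on signed permutations, and compare the outcome directly with Eq.\,\eqref{eqn:QR}.

\begin{rem}
The first recurrence in Proposition \ref{pro:rec} is due to Corteel, Josuat-Verg\`es and Kim \cite{CJK}. They obtain it from the Matrix Ansatz for type B permutation tableaux, which are related to crossings by a zigzag bijection \cite{CJW}. They also encode signed permutations by suffixes of labeled Motzkin paths, using a right-to-left variant of the Foata--Zeilberger bijection \cite{FZ}. That encoding is the closest relative of our insertion, which needs neither tableaux nor paths.

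Passing to derangements by subtracting a scalar from an operator appears, for type A, in \cite{JV1}. The specializations $y^2=-1$ and $y^2=-1/q$ are those of \cite{EFHL}. What we add is the direct proof of the recurrence, and the observation that it specializes to Eq.\,\eqref{eqn:QR}.
\end{rem}

\subsection{Snakes and the $t,q$-Euler numbers}
Let $\Sn^0_n$ be the set of $\sigma\in B_n$ with $0<\sigma_1>\sigma_2<\sigma_3>\cdots$. Let $\Sn^{00}_n$ be the set of those that also satisfy $(-1)^n\sigma_n<0$. We frame these \emph{snakes} with two boundary entries:
\begin{itemize}
\item $\sigma_0=0$ and $\sigma_{n+1}=(-1)^n(n+1)$ for $\sigma\in\Sn^0_n$;
\item $\sigma_0=\sigma_{n+1}=0$ for $\sigma\in\Sn^{00}_n$.
\end{itemize}
Let $\cs(\sigma)$ count the adjacent pairs with negative product in the framed word, and let $|\sigma|$ be the framed word of absolute values.

Consider a word $\pi$ and a letter $j=\pi_i$ that occurs once and is not at either end. Its \emph{type} is \emph{valley} if $\pi_{i-1}>j<\pi_{i+1}$, \emph{peak} if $\pi_{i-1}<j>\pi_{i+1}$, \emph{double ascent} if $\pi_{i-1}<j<\pi_{i+1}$, and \emph{double descent} if $\pi_{i-1}>j>\pi_{i+1}$. Put
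\[
l_j=\#\{s<i:\pi_s<j<\pi_{s+1}\},\qquad r_j=\#\{s>i:\pi_s>j>\pi_{s+1}\}.
\]
These count the patterns 13-2 and 2-31 in which $j$ plays the role of 2.

Now take $\pi=|\sigma|$ for a snake $\sigma$ of size $n$. Among the letters $1,\dots,n$, let $X$ be the set of valleys whose sign in $\sigma$ is opposite to that of both neighbors. Let $Y$ be the set of double ascents and double descents, and let $Z$ be the set of peaks. The statistics of \cite{EFHL} are $\bca(|\sigma|)=r_1+\dots+r_n$ and
\begin{align*}
\pat_Q(\sigma)&=\sum_{j\in X}(2l_j+2r_j-1)+\sum_{j\in Y}(l_j+r_j),\\
\pat_R(\sigma)&=\sum_{j\in X}(2l_j+2r_j-2)+\sum_{j\in Y}(l_j+r_j)+\#Z.
\end{align*}
The remaining main theorem is \cite[Theorem 1.8]{EFHL}.

\begin{thm}\label{thm:snake}
Let $n\ge0$. Then
\begin{align*}
Q_n(t,q)&=\sum_{\sigma\in\Sn^0_n}t^{\cs(\sigma)}q^{\bca(|\sigma|)+\pat_Q(\sigma)},\\
R_n(t,q)&=\sum_{\sigma\in\Sn^{00}_{n+1}}t^{\cs(\sigma)}q^{\bca(|\sigma|)+\pat_R(\sigma)-n-1}.
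\end{align*}
\end{thm}

Section 2 describes the insertion and derives the recurrences. Theorems \ref{thm:all} and \ref{thm:der} are read off from them in Sections 3 and 4. Section 5, which is independent of Sections 2--4, proves Theorem \ref{thm:snake}.

\section{Insertion in signed permutations}

The first two conditions in \eqref{eqn:crossing} can be merged. A crossing $(i,j)$ is then of exactly one of two kinds:
\begin{itemize}
\item \emph{upper}: $j\le|\sigma_i|<\sigma_j$, and at least one of $i<j$ and $\sigma_i<0$ holds;
\item \emph{lower}: $i>j>\sigma_i>\sigma_j$.
\end{itemize}

\begin{lem}\label{lem:flip}
Changing the sign of $\sigma_1$ does not change $\cro_B(\sigma)$.
\end{lem}

\begin{proof}
Only pairs containing the index $1$ can be affected. Let $v=|\sigma_1|$. For either sign, $(1,j)$ is a crossing exactly when $j\le v<\sigma_j$, and $(i,1)$ is a crossing exactly when $-v<\sigma_i<0$. The latter crossing is upper if $\sigma_1=v$ and lower if $\sigma_1=-v$.
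\end{proof}

\subsection{The insertion}
By Lemma \ref{lem:flip}, it suffices to generate the signed permutations whose first entry is negative.

\smallskip
\noindent{\bf Algorithm A.}

Given $\tau\in B_n$ with $k$ negative entries, construct $\sigma\in B_{n+1}$ as follows.
\begin{enumerate}
\item[(A1)] Increase all positions and absolute values by one, so that $\tau=\tau_2\cdots\tau_{n+1}$. This changes none of the statistics. Let $p_1<\dots<p_k$ be the positions of the negative entries, and put $p_0=1$.
\item[(A2)] Choose $\epsilon\in\{-1,1\}$ and $a\in\{0,\dots,k\}$ with $(\epsilon,a)\ne(1,0)$. Insert $\epsilon$ after the first $a$ letters of the word $\tau_{p_1}\cdots\tau_{p_k}$.
\item[(A3)] Write the resulting word in the positions $p_0,\dots,p_k$, and leave the positive entries of $\tau$ where they are.
\end{enumerate}

\begin{lem}\label{lem:insert}
Algorithm A produces every $\sigma\in B_{n+1}$ with $\sigma_1<0$ exactly once. It preserves $\wex$ and the number of fixed points, and
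\[
\big(\nega(\sigma),\cro_B(\sigma)\big)=\begin{cases}(k+1,\ \cro_B(\tau)+a)&\text{if $\epsilon=-1$,}\\ (k,\ \cro_B(\tau)+a-1)&\text{if $\epsilon=1$.}\end{cases}
\]
\end{lem}

\begin{proof}
Call an entry \emph{low} if it is at most $1$. Given any $\sigma$ with $\sigma_1<0$, the positions of its low entries determine $p_0,\dots,p_k$, and its entry $\pm1$ determines $\epsilon$ and $a$. We recover $\tau$ by deleting $\epsilon$ and writing the other low entries, in order, in the positions $p_1,\dots,p_k$. This proves the first assertion.

No low entry of $\sigma$ or $\tau$ is a weak excedance, and the other entries do not move. So $\wex$ and the fixed points are preserved. The value of $\nega(\sigma)$ is clear. We split the crossings $(i,j)$ of $\sigma$ into three classes.

\emph{Upper crossings.} Here $\sigma_j>0$, so $2\le j\le|\sigma_i|<\sigma_j$ and $\epsilon$ takes no part. The positive entries of $\tau$ have not moved, and the condition does not depend on the position of $\sigma_i$ when $\sigma_i<0$. Hence $\sigma$ and $\tau$ have equally many upper crossings.

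\emph{Lower crossings with $\sigma_i\ge2$.} The inequality $j>\sigma_i$ excludes $j=p_0$. If $j\in\{p_1,\dots,p_k\}$, then the entry in position $j$ is less than $\sigma_i$ in both $\sigma$ and $\tau$. Hence these pairs are exactly the lower crossings of $\tau$ with $\tau_i>0$.

\emph{Lower crossings with $\sigma_i\le1$.} Here both entries are low. Two negative entries form a lower crossing exactly when the smaller is on the left, and the negative entries of $\tau$ keep their left-to-right order. So the crossings not involving $\epsilon$ correspond to the lower crossings of $\tau$ with $\tau_i<0$. Since $\epsilon$ is the largest low entry, the remaining ones are the pairs $(p_a,j)$ with $j\in\{p_0,\dots,p_{a-1}\}$ and $j>\epsilon$. There are $a$ of them if $\epsilon=-1$, and $a-1$ if $\epsilon=1$.
\end{proof}

\begin{exa}
The signed permutation $(3,-4,-2,5,1)$ has five crossings. Step (A1) turns it into $(\,\cdot\,,4,-5,-3,6,2)$, with $(p_0,p_1,p_2)=(1,3,4)$. The outputs are listed below, with the low entries in bold.
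\[
\begin{array}{rc|c|c}
\epsilon&a&\sigma&\cro_B(\sigma)\\ \hline
-1&0&(\mathbf{-1},4,\mathbf{-5},\mathbf{-3},6,2)&5\\
-1&1&(\mathbf{-5},4,\mathbf{-1},\mathbf{-3},6,2)&6\\
-1&2&(\mathbf{-5},4,\mathbf{-3},\mathbf{-1},6,2)&7\\
1&1&(\mathbf{-5},4,\mathbf{1},\mathbf{-3},6,2)&5\\
1&2&(\mathbf{-5},4,\mathbf{-3},\mathbf{1},6,2)&6
\end{array}
\]
\end{exa}

\subsection{The recurrences}
Give $\sigma$ the weight $y^{\fwex(\sigma)}t^{\nega(\sigma)}q^{\cro_B(\sigma)}$. Let $F_n$ and $F_n^*$ be the total weights of $B_n$ and $B_n^*$, so that $F_0=F_0^*=1$.

\begin{pro}\label{pro:rec}
Let $T=(y+U)D(1+yU)$. For $n\ge0$,
\[
F_{n+1}=TF_n,\qquad F^*_{n+1}=(T-y^2)F^*_n.
\]
\end{pro}

\begin{proof}
Let $\tau\in B_n$ have weight $w$ and $k$ negative entries, so that $w$ is a monomial of degree $k$ in $t$. By Lemma \ref{lem:insert}, the outputs of Algorithm A on $\tau$ have total weight
\[
\big([k]_q+yt[k+1]_q\big)w=UD(1+yU)w.
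\]
Making the first entry positive raises $\wex$ by one and lowers $\nega$ by one. By Lemma \ref{lem:flip}, it multiplies the weight by $y/t$. Hence the outputs, taken with both signs of the first entry, have total weight $(1+y/t)UD(1+yU)w=Tw$. Summing over $\tau\in B_n$ gives the first recurrence.

All these signed permutations have as many fixed points as $\tau$, with one exception. The one that begins with $+1$ has an extra fixed point. It comes from $(\epsilon,a)=(-1,0)$ and has weight $y^2w$. Discarding it and summing over $\tau\in B_n^*$ gives the second recurrence.
\end{proof}

To extract the signed countings, fix $c\in\{-1,-1/q\}$ and define $\mathbb{Z}[t,q,q^{-1}]$-linear maps on polynomials in $y$ by
\[
\varphi_B(y^m)=c^{\lfloor m/2\rfloor},\qquad
\varphi_D(y^m)=\begin{cases}c^{m/2}&\text{for even $m$,}\\0&\text{for odd $m$.}\end{cases}
\]
Since $\fwex$ and $\nega$ have the same parity, the sums in Theorem \ref{thm:all} are $\varphi_B(F_n)$ and $\varphi_D(F_n)$ with $c=-1$. Those in Theorem \ref{thm:der} are $\varphi_B(F_n^*)$ and $\varphi_D(F_n^*)$ with $c=-1/q$. Both maps vanish on the multiples of $y^2-c$, so it is enough to know $F_n$ and $F_n^*$ modulo $y^2-c$. The operators $D$ and $U$ respect this congruence, because they commute with multiplication by $y^2-c$.

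\section{Proof of Theorem \ref{thm:all}}

Work modulo $y^2+1$. Then $(1+yt)(y+t)\equiv y(1+t^2)$, so for every polynomial $f$,
\[
T\big((y+t)f\big)\equiv y(y+t)\,(D+DUU)f.
\]
We have $F_1=y(y+t)$. By Proposition \ref{pro:rec}, Eq.\,\eqref{eqn:QR} and induction,
\[
F_n\equiv(y^{n+1}+ty^n)\,R_{n-1}(t,q)\qquad(n\ge1).
\]
Applying $\varphi_B$ and $\varphi_D$ with $c=-1$ gives the two identities. \qed

\section{Proof of Theorem \ref{thm:der}}

Expanding $T$ and using $DU=1+qUD$, we get
\[
T-y^2=y(D+UDU)+(1+qy^2)UD.
\]
The last term vanishes modulo $y^2+1/q$. By Proposition \ref{pro:rec} and Eq.\,\eqref{eqn:QR},
\[
F_n^*\equiv y^nQ_n(t,q).
\]
Applying $\varphi_B$ and $\varphi_D$ with $c=-1/q$ gives the two identities. \qed

\section{Enumerators of the snakes}

We treat both parts of Theorem \ref{thm:snake} together. Put $e=0$ and $P_n=Q_n(t,q)$ for the first part, and $e=1$ and $P_n=R_n(t,q)$ for the second.

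As in \cite{EFHL}, the combinatorial ingredients are Arnol'd's description of the signs of a snake \cite{Arnold} and the step underlying the Fran\c con--Viennot bijection \cite{FV}. We avoid the bijections with paths by proving a stronger statement, about all the $q$-derivatives of $P_n$, by induction. The operator computation at the end is a form of the tridiagonal matrix computation in \cite{JV2}.

\begin{defi}
For $n,h\ge0$, let $\W_{n,h}$ be the set of words $\pi$ such that
\begin{itemize}
\item $\pi$ consists of the letters $1,\dots,n+1$, once each, and $h+1+e$ zeros, no two of which are adjacent;
\item $\pi$ begins with $0$, and ends with $n+1$ if $e=0$ and with $0$ if $e=1$.
\end{itemize}
The \emph{weight} of $\pi$ is $\rho_1\cdots\rho_n$, where
\[
\rho_j=\begin{cases}
q^{r_j-e}\big(1+t^2q^{2l_j+2r_j-1-e}\big)&\text{if $j$ is a valley,}\\
tq^{l_j+2r_j-e}&\text{if $j$ is a double ascent or double descent,}\\
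q^{r_j}&\text{if $j$ is a peak.}
\end{cases}
\]
Let $G_{n,h}$ be the total weight of $\W_{n,h}$, and put $G_{n,-1}=0$.
\end{defi}

The zeros cut a word of $\W_{n,h}$ into $h+1$ nonempty pieces. In particular, $G_{0,0}=1$ and $G_{0,h}=0$ for $h\ge1$.

\subsection{Summing over the signs}

\begin{lem}\label{lem:signs}
The sums in Theorem \ref{thm:snake} equal $G_{n,0}$, with $e=0$ and $e=1$ respectively.
\end{lem}

\begin{proof}
The framed snakes are obtained by assigning signs to a word $\pi\in\W_{n,0}$ so that $\sigma_0<\sigma_1>\sigma_2<\cdots$ holds up to the last boundary entry. Call a nonzero entry $\sigma_i$ \emph{regular} if its sign is $(-1)^{i-1}$. The required inequality between two neighbors holds exactly when the one of larger absolute value is regular. So each valley of $\pi$ may take either sign, and every other nonzero entry must be regular.

It follows that two nonzero neighbors have opposite signs exactly when the one of smaller absolute value is also regular. Charge each sign change to that entry. A peak receives no charge, and a double ascent or double descent receives one. A valley receives two if it is regular, in which case it lies in $X$, and none otherwise.

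In both parts of the theorem, the exponent of $q$ is
\[
\sum_{j=1}^{n+e}(r_j-e)+\sum_{j\in X}(2l_j+2r_j-1-e)+\sum_{j\in Y}(l_j+r_j)+e\cdot\#Z.
\]
When $e=1$, the letter $n+1$ is a peak with $r_{n+1}=0$, and it contributes nothing. Summing over the signs of the valleys therefore gives $\rho_1\cdots\rho_n$.
\end{proof}

\subsection{Deleting the least letter}

\begin{lem}\label{lem:delete}
For $n\ge1$ and $h\ge0$,
\begin{equation}\label{eqn:G}
\begin{split}
G_{n,h}={}&[h+1]_q\big(1+t^2q^{2h+1+e}\big)G_{n-1,h+1}\\
&+tq^h\big(q^e[h+1]_q+[h+e]_q\big)G_{n-1,h}+[h+e]_q\,G_{n-1,h-1}.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Given $\pi\in\W_{n,h}$, replace the letter $1$, together with any zeros adjacent to it, by a single marked zero. Then subtract one from every positive letter. This gives a word $\pi'\in\W_{n-1,h'}$, with $h'$ as in the table below. The other letters keep their types and their values of $l_j$ and $r_j$. Hence the weight of $\pi$ is $\rho_1$ times the weight of $\pi'$.

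The values $l_1$ and $r_1$ in $\pi$ are the numbers of zeros to the left and to the right of the marked zero in $\pi'$. Thus $l_1+r_1=h'+e$, and $r_1$ identifies the marked zero.

Conversely, $\pi$ is recovered from $\pi'$, the marked zero and the replaced factor. Any choice of these is allowed, provided that the result begins with $0$ and, if $e=1$, ends with $0$. This gives the following ranges for $r_1$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c}
\text{type of }1&\text{factor}&h'&\text{range of }r_1&\text{sum of }\rho_1\\ \hline
\text{valley}&1&h+1&e\le r_1\le h+e&[h+1]_q(1+t^2q^{2h+1+e})\\
\text{double ascent}&01&h&e\le r_1\le h+e&tq^{h+e}[h+1]_q\\
\text{double descent}&10&h&0\le r_1<h+e&tq^h[h+e]_q\\
\text{peak}&010&h-1&0\le r_1<h+e&[h+e]_q
\end{array}
\]
The last row does not occur when $h=0$. Adding the four cases gives Eq.\,\eqref{eqn:G}.
\end{proof}

\smallskip
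\noindent\emph{Proof of Theorem \ref{thm:snake}.}
Let $\Delta_h=D^h/([1]_q\cdots[h]_q)$ for $h\ge0$, and let $\Delta_{-1}=0$. The relation $DU=1+qUD$ gives $D^hU=q^hUD^h+[h]_qD^{h-1}$ for $h\geq 1$, by induction. Hence, for $h\ge0$,
\[
\Delta_hD=[h+1]_q\Delta_{h+1},\qquad \Delta_hU=q^hU\Delta_h+\Delta_{h-1}.
\]
Moving $\Delta_h$ to the right with these two rules, we obtain
\begin{align*}
\Delta_hUDU&=q^{2h+1}[h+1]_qU^2\Delta_{h+1}+q^h\big([h+1]_q+[h]_q\big)U\Delta_h+[h]_q\Delta_{h-1},\\
\Delta_hDUU&=[h+1]_q\big(q^{2h+2}U^2\Delta_{h+1}+q^h(q+1)U\Delta_h+\Delta_{h-1}\big).
\end{align*}
Add $\Delta_hD=[h+1]_q\Delta_{h+1}$ to each identity. Apply the first to $Q_{n-1}$ and the second to $R_{n-1}$. By Eq.\,\eqref{eqn:QR}, this shows that the polynomials $\Delta_hP_n$ satisfy the recurrence \eqref{eqn:G}, for $e=0$ and $e=1$ respectively. They also agree with $G_{n,h}$ at $n=0$, since $P_0=1$. Therefore
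\begin{equation}\label{eqn:derivative}
G_{n,h}=\Delta_hP_n\qquad\text{for all }n,h\ge0.
\end{equation}
By Lemma \ref{lem:signs}, the case $h=0$ is the theorem. \qed

\section{Concluding remarks}

The congruences in Sections 3 and 4 also give Liao's variants \cite{Liao} of Theorems \ref{thm:all} and \ref{thm:der}, in which $\lceil\fwex/2\rceil$ replaces $\lfloor\fwex/2\rfloor$. One simply applies the map $y^m\mapsto c^{\lceil m/2\rceil}$, which also vanishes on the multiples of $y^2-c$. The proof of Proposition \ref{pro:rec} shows further that, with a variable $x$ marking fixed points, the enumerator of $B_n$ is $(T+(x-1)y^2)^n1$.

Eq.\,\eqref{eqn:derivative} gives a combinatorial meaning to every $q$-derivative of $Q_n(t,q)$ and $R_n(t,q)$. It uses the same statistics as \cite{EFHL}, so it does not answer the question raised there of finding more natural ones.

\end{document}
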